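\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Newton-type methods for bilevel optimization]{Newton-type methods for bilevel optimization: Exact regularity conditions and quadratic convergence without partial calmness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C26, 90C30, 90C33, 90C46, 90C53}
\keywords{Bilevel optimization, semismooth Newton method, CD-regularity, quadratic growth}

\begin{abstract}
Fischer, Zemkoho, and Zhou apply a semismooth Newton method to the stationarity system of the penalized value function reformulation of a bilevel program. They give sufficient conditions for the CD-regularity on which its fast convergence rests. We replace these by a condition that is necessary and sufficient: a linear independence condition together with one identity for the inertia of a Hessian on two subspaces. For convex lower-level problems, we also characterize the regular solutions that are local minimizers of the penalized problem. Regularity can fail for all large penalty parameters, and a solution of the system need not be feasible for the bilevel program. We therefore let the parameter tend to infinity and take, for each value, one Newton step on a smooth piece of the same system. For convex lower-level problems, this method converges locally Q-quadratically to a solution of the bilevel program itself under MPCC-LICQ and quadratic growth. It evaluates no third order derivatives, and it requires neither partial calmness, nor strict complementarity, nor uniqueness of lower-level solutions or multipliers. For almost all affine perturbations of smooth data, both assumptions hold at every local solution that has a lower-level multiplier.
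\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the optimistic bilevel program
\begin{equation}\label{P}
\min_{x,y}~F(x,y)\quad\text{s.t.}\quad G(x,y)\le0,\;\; y\in S(x),
\end{equation}
in which $S(x)$ is the set of optimal solutions of the lower-level problem
\begin{equation}\label{LL}
\min_z~f(x,z)\quad\text{s.t.}\quad g(x,z)\le 0.
\end{equation}
The data $F,f:\R^n\times\R^m\to\R$, $G:\R^n\times\R^m\to\R^p$, and $g:\R^n\times\R^m\to\R^q$ are at least of class $C^2$. If $\varphi(x)$ denotes the infimum in \eqref{LL}, then $y\in S(x)$ amounts to $g(x,y)\le0$ and $f(x,y)\le\varphi(x)$. Penalizing the last inequality with a parameter $\lambda>0$ leads to
\begin{equation}\label{Pen}
\min_{x,y}~P^\lambda(x,y):=F(x,y)+\lambda\big(f(x,y)-\varphi(x)\big)\quad\text{s.t.}\quad G(x,y)\le0,\;\; g(x,y)\le0.
\end{equation}
A local solution of \eqref{P} solves \eqref{Pen} locally for some $\lambda$ precisely under the partial calmness condition of Ye and Zhu \cite{YZ}.

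Fischer, Zemkoho, and Zhou \cite{FZZ} write stationarity conditions for \eqref{Pen} as a square semismooth system $\Phi^\lambda(\zeta)=0$ and solve it by the method of \cite{DFK}. Convergence is superlinear at zeros where $\Phi^\lambda$ is BD-regular, and their main theoretical results, Theorems 5.2--5.4, are sufficient conditions for the formally stronger CD-regularity. Two difficulties remain. First, these conditions are restrictive. Theorems 5.2 and 5.4 can hold at a lower-level minimizer only if $m$ lower-level constraints are active with positive multipliers. Theorem 5.3 needs $g$ to be independent of $x$, and it can fail for large $\lambda$ even for unconstrained, strongly convex quadratic data. Second, without partial calmness, the computed point need not be feasible for \eqref{P}.

The system was examined further in \cite{ZZ}. The Gauss--Newton and Levenberg--Marquardt methods in \cite{FTZ,JMZ,TZ} treat an overdetermined variant, which also originates from partial calmness. One can view $\Phi^\lambda(\zeta)=0$ as the Karush--Kuhn--Tucker (KKT) system of a constrained min-max problem. For such systems, Dai and Zhang \cite{DZ} give a sufficient condition for strong regularity which includes linear independence, strict complementarity, and second order sufficiency in the inner problem; see also \cite{CSZ} for quadratic problems. Alternatively, one can replace \eqref{LL} by its KKT conditions and obtain a mathematical program with complementarity constraints (MPCC). The Newton methods in \cite{HMW,IS} then converge fast under MPCC-LICQ and a second order condition. They need third order derivatives of $f$ and $g$, and at a local solution their second order conditions force the lower-level multiplier to be unique; cf.\ the discussion in \cite{MZ}. Penalty parameters tending to infinity are common in first order methods \cite{KKWN}, and limits of the stationary points of a related penalization are studied in \cite{BZZ}.

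Here, we first settle the regularity question. Theorem \ref{T:CD} gives a necessary and sufficient condition for BD- and CD-regularity at an arbitrary zero of $\Phi^\lambda$. It assumes only that the data are $C^2$, and it contains the three theorems of \cite{FZZ} as special cases. For convex lower-level problems, Theorem \ref{T:Rob} characterizes the regular zeros that are local minimizers of \eqref{Pen}. These results are min-max counterparts of classical theorems on nonlinear programs \cite{BS,JMRT,Koj,Rob}.

What one would like most is fast convergence to a solution of \eqref{P} itself. Examples \ref{E:CD} and \ref{E:Rob} show that regularity of $\Phi^\lambda$ for a fixed $\lambda$ cannot deliver this in general. We obtain it in Theorem \ref{T:Alg} by increasing $\lambda$ in every iteration. For convex lower-level problems, the assumptions are MPCC-LICQ and quadratic growth in $(x,y)$, and Theorem \ref{T:Gen} shows that both hold generically at all local solutions with a lower-level multiplier. All these results are local. We do not improve the global convergence statement of \cite{FZZ}, and we report no numerical experiments.

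Section \ref{S:Pre} collects notation and tools. Section \ref{S:CD} contains the regularity criterion, and Section \ref{S:Rob} relates it to local optimality. In Section \ref{S:Nec}, we recall optimality conditions that do not need partial calmness and prove an error bound for them. The new method is analyzed in Section \ref{S:Alg}, and Section \ref{S:Gen} shows that its assumptions are generic.

\section{Preliminaries}\label{S:Pre}

We follow the notation of \cite{FZZ}, whose results are numbered as in its arXiv version of December 2019. The symbols $\nabla_1$ and $\nabla_2$ refer to the upper- and lower-level argument, and a prime marks a Jacobian. For an index set $A$, we write $g_A$ for the subvector and $A^c$ for the complement. Let $\ell(x,z,w):=f(x,z)+w^\top g(x,z)$ and
\[
\Lambda(x,z):=\{w\mid \nabla_2\ell(x,z,w)=0,\; w\ge0,\; g(x,z)\le0,\; w^\top g(x,z)=0\}.
\]
The lower-level problem is called convex if $f(x,\cdot)$ and all $g_j(x,\cdot)$ are convex for every $x$. In that case, $\Lambda(x,z)\neq\emptyset$ implies $z\in S(x)$.

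Put $\xi:=(x,y,z)$, $\pi:=(u,v,w)\in\R^p\times\R^q\times\R^q$, $\zeta:=(\xi,\pi)$, and
\begin{align*}
c(\xi)&:=\big(G(x,y),\,g(x,y),\,g(x,z)\big),\\
L^\lambda(\zeta)&:=F(x,y)+u^\top G(x,y)+v^\top g(x,y)+\lambda f(x,y)-\lambda\ell(x,z,w).
\end{align*}
The product $\pi_jc_j$ enters $L^\lambda$ with a weight $\kappa_j$, which is $1$ for the first $p+q$ indices and $-\lambda$ for the last $q$. With the function $\phi(a,b):=\sqrt{a^2+b^2}-a-b$ from \cite{Fis}, the mapping of \cite{FZZ} is
\begin{equation}\label{Phi}
\Phi^\lambda(\zeta):=\Big(\nabla_\xi L^\lambda(\zeta),\;\big(\phi(-c_j(\xi),\pi_j)\big)_{j=1}^{p+2q}\Big).
\end{equation}
Thus, its zeros are described by $\nabla_\xi L^\lambda=0$, $\pi\ge0$, $c\le0$, and $\pi^\top c=0$. At a zero $\bar\zeta$, we set
\[
\eta:=\{j\mid c_j(\bar\xi)<0\},\quad \theta:=\{j\mid c_j(\bar\xi)=\bar\pi_j=0\},\quad \nu:=\{j\mid\bar\pi_j>0\},\quad I:=\theta\cup\nu.
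\]
Superscripts $1$, $2$, $3$ select the parts of these sets belonging to $G(x,y)$, $g(x,y)$, and $g(x,z)$. The upper-level linear independence constraint qualification (ULICQ) asks that $\nabla G_i(\bar x,\bar y)$, $i\in I^1$, and $\nabla g_j(\bar x,\bar y)$, $j\in I^2$, be linearly independent. Its lower-level counterpart (LLICQ) asks the same of $\nabla_2g_j(\bar x,\bar z)$, $j\in I^3$.

The set $\partial_B\Phi^\lambda(\bar\zeta)$ consists of all limits of Jacobians at points of differentiability tending to $\bar\zeta$, and $\partial\Phi^\lambda(\bar\zeta)$ is its convex hull. We call $\Phi^\lambda$ BD-regular (resp.\ CD-regular) at $\bar\zeta$ if the first (resp.\ second) set contains only nonsingular matrices.

\begin{thm}[{\cite[Theorem 4.2]{FZZ}}]\label{T:FZZ}
Let a sequence generated by \cite[Algorithm 4.1]{FZZ} accumulate at a zero $\bar\zeta$ where $\Phi^\lambda$ is BD-regular. Then it converges to $\bar\zeta$ superlinearly, and Q-quadratically if the second order derivatives of the data are locally Lipschitz.
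\end{thm}

For a symmetric matrix $H$ and a subspace $T$, let $n_+(H;T)$ and $n_-(H;T)$ be the largest dimensions of subspaces of $T$ on which $H$ is positive and negative definite, respectively. We call $H$ nondegenerate on $T$ if no $d\in T\setminus\{0\}$ has $Hd\perp T$. This is equivalent to $n_+(H;T)+n_-(H;T)=\dim T$.

Finally, we recall two standard estimates; see, e.g., \cite{DR}. The first is the Lyusternik--Graves theorem. If $\Gamma$ is $C^1$ and $\Gamma'(\bar\chi)$ is onto, there is $C$ such that, for all $\chi$ near $\bar\chi$ and $\varsigma$ near $\Gamma(\bar\chi)$,
\begin{equation}\label{LG}
\Gamma(\chi^*)=\varsigma\quad\text{for some }\chi^*\text{ with }\|\chi^*-\chi\|\le C\|\Gamma(\chi)-\varsigma\|.
\end{equation}
In particular, for each $d$ there are points $\chi(t)=\bar\chi+td+o(t)$ with $\Gamma(\chi(t))=\Gamma(\bar\chi)+t\Gamma'(\bar\chi)d$. The second is Hoffman's bound: the distance from a point to the solution set of a solvable system of linear equations and inequalities is at most a constant times the violation of the system, where the constant depends only on the coefficient matrix.

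\section{CD-regularity}\label{S:CD}

Fix $\lambda>0$ and a zero $\bar\zeta$ of $\Phi^\lambda$. Let $H:=\nabla^2_\xi L^\lambda(\bar\zeta)$ and $\nabla c_j:=\nabla c_j(\bar\xi)$. Directions in the $\xi$-space are written $d=(d^1,d^2,d^3)$, with $d^{1,2}:=(d^1,d^2)$ and $d^{1,3}:=(d^1,d^3)$. We will use the subspaces
\begin{align*}
Q&:=\{d\mid\nabla c_j^\top d=0,\; j\in\nu\},\\
Q_+&:=\{d\in Q\mid\nabla c_j^\top d=0,\; j\in\theta^3\},\\
Q_-&:=\{d\in Q\mid\nabla c_j^\top d=0,\; j\in\theta^1\cup\theta^2\}.
\end{align*}
A positive definite and a negative definite subspace meet only in $0$, so that we always have
\begin{equation}\label{le}
n_+(H;Q_+)+n_-(H;Q_-)\le\dim Q.
\end{equation}
We say that the joint linear independence constraint qualification (JLICQ) holds if the vectors $\nabla c_j$, $j\in I$, are linearly independent. It implies ULICQ, and it follows from ULICQ and LLICQ.

The mapping $\Phi^\lambda$ is differentiable at $\zeta$ exactly if $\rho_j:=\|(c_j(\xi),\pi_j)\|\ne0$ for all $j$. The derivative of $\phi(-c_j,\pi_j)$ in a direction $(d,\delta)$ is then $a_j\nabla c_j(\xi)^\top d-b_j\delta_j$, where
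\begin{equation}\label{ab}
(a_j,b_j)=\big(1+c_j(\xi)/\rho_j,\;1-\pi_j/\rho_j\big).
\end{equation}
This point lies on the unit circle around $(1,1)$. Consequently, as in \cite[Theorem 5.1]{FZZ}, each element of $\partial\Phi^\lambda(\bar\zeta)$ is a matrix $W(a,b)$ acting by
\begin{equation}\label{W}
W(a,b)(d,\delta)=\Big(Hd+\sum_j\kappa_j\delta_j\nabla c_j,\;\big(a_j\nabla c_j^\top d-b_j\delta_j\big)_j\Big),
\end{equation}
where $(a,b)$ is \emph{admissible}: $(a_j,b_j)$ equals $(0,1)$ on $\eta$, equals $(1,0)$ on $\nu$, and belongs to $\R^2_+\setminus\{0\}$ on $\theta$.

\begin{thm}\label{T:CD}
At any zero $\bar\zeta$ of $\Phi^\lambda$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Phi^\lambda$ is CD-regular at $\bar\zeta$;
\item[(b)] $\Phi^\lambda$ has a Lipschitz continuous local inverse around $\bar\zeta$;
\item[(c)] $\Phi^\lambda$ is BD-regular at $\bar\zeta$;
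\item[(d)] $W(a,b)$ is nonsingular for all admissible $(a,b)$;
\item[(e)] JLICQ holds and
\begin{equation}\label{crit}
n_+(H;Q_+)+n_-(H;Q_-)=\dim Q.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Clarke's inverse function theorem \cite[Theorem 7.1.1]{Cla}. Under (b), the Jacobians at points of differentiability near $\bar\zeta$ have uniformly bounded inverses. Their limits are thus nonsingular, which is (c).

(c)$\Rightarrow$(d). Starting from $\bar\zeta$, replace $\bar\pi_j$ by $\varepsilon>0$ for all $j\in\theta$ and let $\varepsilon\downarrow0$. By \eqref{ab}, the matrix $W(a,b)$ with $(a_j,b_j)=(1,0)$ on $\theta$ belongs to $\partial_B\Phi^\lambda(\bar\zeta)$. Its rows include $(\nabla c_j^\top,0)$ for $j\in I$, so JLICQ holds. By \eqref{LG}, for any angles $\alpha_j\in[90^\circ,180^\circ]$, there are then points tending to $\bar\zeta$ with
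\[
(c_j(\xi),\pi_j)=\varepsilon(\cos\alpha_j,\sin\alpha_j),\qquad j\in\theta.
\]
Hence, $\partial_B\Phi^\lambda(\bar\zeta)$ contains the matrix with $(a_j,b_j)=(1+\cos\alpha_j,1-\sin\alpha_j)$ on $\theta$. Every point of $\R^2_+\setminus\{0\}$ is a positive multiple of such a pair, and scaling a row preserves nonsingularity.

(d)$\Rightarrow$(e). JLICQ follows as in the previous step. For $t\in\R_+^\theta$, let
\[
H_t:=H+\sum_{j\in\theta}\kappa_jt_j\nabla c_j\nabla c_j^\top.
\]
Suppose that $d\in Q$ and $H_td\perp Q$. Then $H_td=-\sum_{j\in\nu}\kappa_j\delta_j\nabla c_j$ for suitable $\delta_j$. Setting $\delta_j:=t_j\nabla c_j^\top d$ on $\theta$ and $\delta_j:=0$ on $\eta$, we obtain a kernel vector $(d,\delta)$ of the matrix with $(a_j,b_j)=(t_j,1)$ on $\theta$. Therefore $d=0$, and $H_t$ is nondegenerate on $Q$. In the same way, taking $(a_j,b_j)=(1,0)$ on $\theta^3$ and $(0,1)$ on $\theta^1\cup\theta^2$, or vice versa, shows that $H$ is nondegenerate on $Q_+$ and on $Q_-$.

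By continuity of eigenvalues, $n_\pm(H_t;Q)$ do not depend on $t$. Let $Y:=\{d\in Q\mid Hd\perp Q_+\}$, so that $Q=Q_+\oplus Y$. Choose $t_j=\tau$ on $\theta^3$ and $t_j=0$ otherwise. The decomposition is then also orthogonal with respect to $H_t$, and the forms of $H_t$ and $H$ agree on $Q_+$. For $d\in Y\setminus\{0\}$, we have $\sum_{j\in\theta^3}(\nabla c_j^\top d)^2>0$. Since $\kappa_j<0$ on $\theta^3$, the matrix $H_t$ is negative definite on $Y$ for large $\tau$. It follows that
\[
n_+(H;Q)=n_+(H_t;Q)=n_+(H;Q_+).
\]
The same argument with $\theta^1\cup\theta^2$, where $\kappa_j>0$, gives $n_-(H;Q)=n_-(H;Q_-)$. As $H=H_0$ is nondegenerate on $Q$, we arrive at \eqref{crit}.

(e)$\Rightarrow$(a). By \eqref{crit}, $Q=V_+\oplus V_-$ with $V_\pm\subseteq Q_\pm$, where $H$ is positive definite on $V_+$ and negative definite on $V_-$. Let $(a,b)$ be admissible and $W(a,b)(d,\delta)=0$. Then $d\in Q$, $\delta_j=0$ on $\eta$, and $\delta_j\nabla c_j^\top d\ge0$ on $\theta$. Write $d=d_++d_-$ with $d_\pm\in V_\pm$. The number $\nabla c_j^\top(d_+-d_-)$ equals $0$ on $\nu$, equals $\nabla c_j^\top d$ on $\theta^1\cup\theta^2$, and equals $-\nabla c_j^\top d$ on $\theta^3$. Multiplying the first block of \eqref{W} by $d_+-d_-$, we get
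\[
d_+^\top Hd_+-d_-^\top Hd_-+\sum_{j\in\theta}|\kappa_j|\,\delta_j\nabla c_j^\top d=0.
\]
All terms are nonnegative, and so $d_+=d_-=0$. Now the first block and JLICQ yield $\delta=0$.
\end{proof}

Thus, (e) is exactly the regularity assumption of Theorem \ref{T:FZZ}. It can be checked by a rank test and two inertia computations, however large $\theta$ is. Relations of the type (a)--(d) are familiar for KKT systems; see \cite{IK}. What the bilevel structure adds is \eqref{crit}, in which upper- and lower-level degenerate constraints play opposite roles. Without the variable $z$, it reduces to the inertia condition for strong stability in \cite{JMRT,Koj}.

\begin{rem}
The independence assumptions of \cite[Theorems 5.2--5.4]{FZZ} imply JLICQ. Theorem 5.2 there is the case $\theta^3=\emptyset$, $V_+=Q$, $V_-=\{0\}$ of (e). So is Theorem 5.4, whose inequality, required for all elements of $\partial\Phi^\lambda(\bar\zeta)$, forces $\theta^3=\emptyset$. Theorem 5.3 is the case where $g$ is independent of $x$, $V_+=\{d\in Q\mid d^3=0\}$, and $V_-=\{d\in Q\mid d^{1,2}=0\}$.

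Note that $d^\top Hd=-\lambda(d^3)^\top\nabla_2^2\ell(\bar x,\bar z,\bar w)\,d^3$ if $d^{1,2}=0$. Suppose that $\bar z\in S(\bar x)$, LLICQ holds, and $\theta^3=\emptyset$. The second order necessary condition for \eqref{LL} then makes this expression nonpositive for all such $d\in Q$. Hence, $V_+=Q$ is possible only if $|\nu^3|=m$.
\end{rem}

\begin{example}\label{E:CD}
In the following problems, $n=m=1$ and $G$ is absent.

(i) Let $F=\frac12(x-1)^2+\frac12y^2$ and $f=\frac12(y-x)^2$, without constraints. Then
\[
d^\top Hd=(d^1)^2+(d^2)^2+\lambda(d^2-d^1)^2-\lambda(d^3-d^1)^2.
\]
This form is positive definite on $\{d^3=d^1\}$ and negative definite on the $d^3$-axis. Hence, $\Phi^\lambda$ is CD-regular for every $\lambda$. On $\{d^3=0\}$, the form has determinant $1+\lambda-\lambda^2$, so none of the theorems of \cite{FZZ} applies for $\lambda\ge(1+\sqrt5)/2$. The solution of \eqref{P} is $(\frac12,\frac12)$, whereas the only zero of $\Phi^\lambda$ has
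\[
x=z=\frac{1+\lambda}{1+2\lambda},\qquad y=\frac{\lambda}{1+2\lambda}.
\]
It is never feasible for \eqref{P}.

(ii) Let $F=\frac12(x^2+y^2)$, $f=\frac12(y-x)^2$, and $g=-y$. Multiplying $\nabla_\xi L^\lambda=0$ by $\xi$ shows that $P^\lambda(x,y)=0$ at any zero, so $\bar\zeta=0$ is the only one. The matrix $H$ is as in (i), and $Q=\R^3$, $Q_+=\{d^3=0\}$, $Q_-=\{d^2=0\}$. Since $n_-(H;Q_-)=1$, the mapping $\Phi^\lambda$ is BD-regular at $\bar\zeta$ if and only if $\lambda<(1+\sqrt5)/2$.

(iii) Let $F=\frac12x^2+y-x$, $f=\frac12y^2$, and $g=x-y$. At the zero $\bar\xi=0$, $\bar v=1$, $\bar w=0$, lower-level strict complementarity fails, and $g$ depends on $x$. We have $d^\top Hd=(d^1)^2+\lambda(d^2)^2-\lambda(d^3)^2$, $Q=Q_-=\{d^1=d^2\}$, and $Q_+=\{d^1=d^2=d^3\}$. Thus, (e) holds for all $\lambda$.
\end{example}

\section{Robinson-type condition}\label{S:Rob}

In nonlinear programming, a KKT point is strongly regular and locally optimal if and only if linear independence and the strong second order sufficient condition hold \cite{BS,Rob}. To obtain the analogue for \eqref{Pen}, we keep the zero $\bar\zeta$ and define
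\begin{align*}
U&:=\{d^{1,2}\mid \nabla G_i(\bar x,\bar y)^\top d^{1,2}=0,\; i\in\nu^1,\;\;\nabla g_j(\bar x,\bar y)^\top d^{1,2}=0,\; j\in\nu^2\},\\
Z&:=\{e\in\R^m\mid\nabla_2g_j(\bar x,\bar z)^\top e=0,\; j\in\nu^3\}.
\end{align*}
The second order conditions that we need are as follows:
\begin{enumerate}
\item[(SO1)] for each $d^{1,2}\in U\setminus\{0\}$, there is $d^3$ such that $d\in Q_+$ and $d^\top Hd>0$;
\item[(SO2)] for each $e\in Z\setminus\{0\}$, there is $d\in Q_-$ such that $(0,0,e)^\top Hd\ne0$.
\end{enumerate}
Condition (SO1) asks for positivity for one $d^3$, where \cite[Theorems 5.2 and 6.2]{FZZ} ask for it for all $d^3$. Condition (SO2) holds whenever $\nabla_2^2\ell(\bar x,\bar z,\bar w)$ is positive definite on $Z$.

The first result needs neither convexity, nor uniqueness of $\bar z$, nor any directional differentiability of $\varphi$. For other sufficient optimality conditions, see \cite{DZ,MZ}.

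\begin{thm}\label{T:Suff}
Let $\Phi^\lambda(\bar\zeta)=0$ and $\bar z\in S(\bar x)$, and let LLICQ and \textup{(SO1)} hold. Then there is $\beta>0$ such that
\[
P^\lambda(x,y)\ge P^\lambda(\bar x,\bar y)+\beta\|(x,y)-(\bar x,\bar y)\|^2
\]
for all feasible points of \eqref{Pen} near $(\bar x,\bar y)$. If also $\bar y\in S(\bar x)$, then $(\bar x,\bar y)$ is a strict local solution of \eqref{P}.
\end{thm}

\begin{proof}
Otherwise, there are feasible points $(x^k,y^k)=(\bar x,\bar y)+t_kd^{1,2}+o(t_k)$ with $t_k\downarrow0$, $\|d^{1,2}\|=1$, and $P^\lambda(x^k,y^k)\le P^\lambda(\bar x,\bar y)+o(t_k^2)$. By LLICQ, there exists $d^3$ with $g_{I^3}'(\bar x,\bar z)d^{1,3}=0$. For any such $d^3$, applying \eqref{LG} to $(x,z)\mapsto(x,g_{I^3}(x,z))$ gives $z^k=\bar z+t_kd^3+o(t_k)$ with $g_{I^3}(x^k,z^k)=0$. For large $k$, the point $z^k$ is lower-level feasible, and so $\varphi(x^k)\le\ell(x^k,z^k,\bar w)$. Let
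\[
e_k:=-\bar u^\top G(x^k,y^k)-\bar v^\top g(x^k,y^k),
\]
which is a sum of nonnegative terms. Since $L^\lambda(\bar\zeta)=P^\lambda(\bar x,\bar y)$ and $\nabla_\xi L^\lambda(\bar\zeta)=0$, we get
\[
P^\lambda(x^k,y^k)\ge L^\lambda(x^k,y^k,z^k,\bar\pi)+e_k=P^\lambda(\bar x,\bar y)+\tfrac12t_k^2\,d^\top Hd+o(t_k^2)+e_k.
\]
Hence $e_k=O(t_k^2)$, which implies $d^{1,2}\in U$. Choosing $d^3$ as in (SO1) now gives a contradiction. The last claim holds because $P^\lambda=F$ on the feasible set of \eqref{P}.
\end{proof}

\begin{thm}\label{T:Rob}
Let the lower-level problem be convex and $\Phi^\lambda(\bar\zeta)=0$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi^\lambda$ is CD-regular at $\bar\zeta$, and $(\bar x,\bar y)$ is a local solution of \eqref{Pen};
\item[(b)] ULICQ, LLICQ, \textup{(SO1)}, and \textup{(SO2)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
By convexity, $\bar z\in S(\bar x)$ and $d^\top Hd\le0$ whenever $d^{1,2}=0$. Let $\hat Z:=\{0\}\times\{0\}\times Z\subseteq Q_-$. If the vectors $\nabla_2g_j(\bar x,\bar z)$, $j\in\nu^3$, are independent, then $d\mapsto d^{1,2}$ maps $Q$ onto $U$ with kernel $\hat Z$, so that
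\begin{equation}\label{dim}
\dim Q=\dim U+\dim Z,\qquad\dim Z=m-|\nu^3|.
\end{equation}

(b)$\Rightarrow$(a). Local optimality follows from Theorem \ref{T:Suff}, and JLICQ holds. In view of \eqref{le} and \eqref{dim}, it suffices to show that $n_+(H;Q_+)\ge\dim U$ and $n_-(H;Q_-)\ge\dim Z$.

By LLICQ, there are a matrix $K$ and a subspace $Z_0$ such that $Q_+$ consists of the vectors $(d^{1,2},Kd^1+e)$ with $d^{1,2}\in U$ and $e\in Z_0$. By (SO1) and compactness of the unit sphere of $U$, there is $\varepsilon>0$ such that, for each $d^{1,2}\in U\setminus\{0\}$, some $e\in Z_0$ makes $d^\top Hd-\varepsilon\|d^3\|^2$ positive. This quadratic form is strictly concave in $e$, so its maximizer depends linearly on $d^{1,2}$. The maximizing vectors $d$ form a subspace of $Q_+$ of dimension $\dim U$ on which $H$ is positive definite.

Next, let $\Pi$ be the orthogonal projector onto $Q_-$. By (SO2), $\Pi H$ is injective on $\hat Z$. For $d\in\hat Z$ and $d_\varepsilon:=d-\varepsilon\Pi Hd\in Q_-$, we have
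\[
d_\varepsilon^\top Hd_\varepsilon\le-2\varepsilon\|\Pi Hd\|^2+O(\varepsilon^2\|d\|^2).
\]
For small $\varepsilon>0$, the vectors $d_\varepsilon$ therefore form a negative definite subspace of dimension $\dim Z$.

(a)$\Rightarrow$(b). Theorem \ref{T:CD} and its proof provide JLICQ, \eqref{crit}, and the nondegeneracy of $H$ on $Q_-$. The first of these gives ULICQ, and the last gives (SO2). To obtain the other two conditions, fix $w_j=0$ for $j\notin\nu^3$ and consider
\[
\Xi(\xi,w_{\nu^3}):=\big(\nabla_2\ell(x,z,w),\;G_{I^1}(x,y),\;g_{I^2}(x,y)\big),
\]
with Jacobian $\Xi'$ at $(\bar\xi,\bar w_{\nu^3})$. The matrix \eqref{W} with $(a_j,b_j)=(1,0)$ on $\theta^1\cup\theta^2$ and $(0,1)$ on $\theta^3$ is onto. Its $z$-block is $-\lambda$ times the derivative of $\nabla_2\ell$. Prescribing the value $0$ in the rows of $\eta^3\cup\theta^3$, we see that
\begin{equation}\label{onto}
(d,\delta)\mapsto\big(\Xi'(d,\delta),\;g'_{\nu^3}(\bar x,\bar z)d^{1,3}\big),\quad\delta\in\R^{\nu^3},\quad\text{is onto}.
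\end{equation}
At a zero of $\Xi$ near $(\bar\xi,\bar w_{\nu^3})$, the pair $(x,y)$ is feasible for \eqref{Pen}, $w\ge0$, and $z$ minimizes the convex function $\ell(x,\cdot,w)$. Weak duality gives $\varphi(x)\ge\ell(x,z,w)$, whence
\[
L^\lambda(\xi,\bar u,\bar v,w)\ge P^\lambda(x,y)\ge P^\lambda(\bar x,\bar y)=L^\lambda(\bar\zeta).
\]
The gradient of $L^\lambda$ with respect to $(\xi,w_{\nu^3})$ vanishes at $\bar\zeta$. Expanding along the curves provided by \eqref{LG}, we conclude that
\begin{equation}\label{Theta}
\Theta(d,\delta):=d^\top Hd-2\lambda\,\delta^\top g'_{\nu^3}(\bar x,\bar z)d^{1,3}\ge0\quad\text{for all }(d,\delta)\in\ker\Xi'.
\end{equation}

Suppose that $\sum_{j\in\nu^3}\alpha_j\nabla_2g_j(\bar x,\bar z)=0$, so that $(0,\alpha)\in\ker\Xi'$. By \eqref{onto}, some $(d,\delta)\in\ker\Xi'$ has $g'_{\nu^3}(\bar x,\bar z)d^{1,3}=\alpha$. Then $0\le\Theta(d,\delta+t\alpha)=\Theta(d,\delta)-2\lambda t\|\alpha\|^2$ for all $t$, which forces $\alpha=0$. Thus, \eqref{dim} is valid.

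The subspace $V:=\{d\in Q_-\mid Hd\perp\hat Z\}$ has codimension at most $\dim Z$ in $Q_-$. For $d\in V$, the $z$-block of $Hd$ is a linear combination of the $\nabla_2g_j(\bar x,\bar z)$, $j\in\nu^3$. Hence, $(d,\delta)\in\ker\Xi'$ for some $\delta$, and \eqref{Theta} gives $d^\top Hd\ge0$. It follows that $n_-(H;Q_-)\le\dim Z$.

By \eqref{crit} and \eqref{dim}, $H$ is now positive definite on a subspace $V_+\subseteq Q_+$ with $\dim V_+\ge\dim U$. The map $d\mapsto d^{1,2}$ is injective on $V_+$, so it maps $V_+$ onto $U$. This proves (SO1). It also shows that the kernel of this map on $Q_+$ has dimension
\[
\dim Q_+-\dim U=\dim Q-|\theta^3|-\dim U=m-|I^3|,
\]
where we used JLICQ and \eqref{dim}. That kernel is a copy of $\{e\mid\nabla_2g_j(\bar x,\bar z)^\top e=0,\;j\in I^3\}$, and so LLICQ holds.
\end{proof}

\begin{example}\label{E:Rob}
Again, let $n=m=1$, without $G$.

(i) For $F=\frac12(x^2+y^2)$, $f=xy$, and $g=(y-1,-y-1)$, the point $\bar\zeta=0$ is a zero with $d^\top Hd=(d^1)^2+(d^2)^2+2\lambda d^1(d^2-d^3)$. Condition (SO1) holds with $d^3=d^2$, and (SO2) holds with $d=(1,0,0)$. Thus, Theorem \ref{T:Rob}(a) is true for every $\lambda$, although $\nabla_2^2\ell=0$ and $S(0)=[-1,1]$.

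(ii) For $F=f=y$ and $g=(x-y,-x-y)$, the origin solves both \eqref{P} and \eqref{Pen}. All zeros of $\Phi^\lambda$ have $\bar\xi=0$, where LLICQ fails. None of them is BD-regular, whatever $\lambda$ is.
\end{example}

\section{Necessary conditions for optimality and an error bound}\label{S:Nec}

From now on, the lower-level problem is convex, and $f$ and $g$ are of class $C^3$. We write $\chi:=(x,y,w)$ and
\[
\mathcal F:=\{\chi\mid G(x,y)\le0,\;w\in\Lambda(x,y)\}.
\]
Convexity will be used only through the fact that $(x,y)$ is feasible for \eqref{P} whenever $\chi\in\mathcal F$. Fix $\bar\chi\in\mathcal F$. Let $I^1$ and $I^2$ be the active sets of $G$ and $g$ at $(\bar x,\bar y)$, let $J:=\{j\mid\bar w_j>0\}\subseteq I^2$, and put
\[
\Gamma(\chi):=\big(G_{I^1}(x,y),\;g_{I^2}(x,y),\;\nabla_2\ell(x,y,w),\;w_{J^c}\big).
\]
Our assumptions are MPCC-LICQ and quadratic growth:
\begin{enumerate}
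\item[(A1)] $\Gamma'(\bar\chi)$ is onto;
\item[(A2)] there is $\beta>0$ such that $F(x,y)\ge F(\bar x,\bar y)+\beta\|(x,y)-(\bar x,\bar y)\|^2$ for all feasible points of \eqref{P} near $(\bar x,\bar y)$.
\end{enumerate}
No growth in $w$ is required. For $\omega:=(x,y,s,u,\gamma,w)$ with $s\in\R^m$, $u\in\R^p$, and $\gamma\in\R^q$, define
\[
\M_0(\omega):=F(x,y)+u^\top G(x,y)+\gamma^\top g(x,y)+s^\top\nabla_2\ell(x,y,w),\qquad\sigma_j(\omega):=\nabla_2g_j(x,y)^\top s.
\]
Note that $\sigma=\nabla_w\M_0$. The next statement is the well-known strong stationarity of local minimizers under MPCC-LICQ \cite{SS}.

\begin{thm}\label{T:Stat}
Under \textup{(A1)} and \textup{(A2)}, there is a unique $(\bar s,\bar u,\bar\gamma)$ such that $\bar\omega:=(\bar x,\bar y,\bar s,\bar u,\bar\gamma,\bar w)$ and $\bar\sigma:=\sigma(\bar\omega)$ satisfy
\[
\nabla_{(x,y)}\M_0(\bar\omega)=0,\qquad\bar u_i=0\;\;(i\notin I^1),\qquad\bar\gamma_j=0\;\;(j\notin I^2),\qquad\bar\sigma_j=0\;\;(j\in J).
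\]
Moreover, $\bar u\ge0$, and $\bar\gamma_j\ge0$, $\bar\sigma_j\ge0$ for $j\in I^2\setminus J$.
\end{thm}

\begin{proof}
Near $\bar\chi$, the zeros of $\Gamma$ lie in $\mathcal F$. The first claim is the Lagrange multiplier rule for minimizing $F$ over them, where $-\bar\sigma_{J^c}$ is the multiplier of $w_{J^c}=0$. By \eqref{LG}, we can decrease one $G_i$ with $i\in I^1$, or decrease $g_j$ or increase $w_j$ for one $j\in I^2\setminus J$, while the other components of $\Gamma$ remain zero. These curves stay in $\mathcal F$, which gives the signs.
\end{proof}

With minima and absolute values taken componentwise, we introduce the residual
\begin{equation}\label{r}
\begin{split}
r(\omega):={}&\|\nabla_{(x,y)}\M_0(\omega)\|+\|\nabla_2\ell(x,y,w)\|+\|\min\{-G(x,y),u\}\|+\|\min\{-g(x,y),w\}\|\\
&+\|\min\{|g(x,y)|,|\gamma|\}\|+\|\min\{|w|,|\sigma(\omega)|\}\|.
\end{split}
\end{equation}
It is locally Lipschitz, it vanishes at $\bar\omega$, and it involves derivatives of order at most two. Its zeros need not be isolated, because $\Lambda(\bar x,\bar y)$ need not be a singleton. Nevertheless, it controls the error in $(x,y)$.

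\begin{thm}\label{T:EB}
Under \textup{(A1)} and \textup{(A2)}, there is $C$ such that $\|(x,y)-(\bar x,\bar y)\|^2\le C\,r(\omega)$ for all $\omega$ near $\bar\omega$.
\end{thm}

\begin{proof}
Suppose that there are $\omega^k\to\bar\omega$ with $t_k:=\|(x^k,y^k)-(\bar x,\bar y)\|>0$ and $r_k:=r(\omega^k)=o(t_k^2)$. We will reflect an optimal point through $\chi^k$ and obtain a feasible point that violates (A2). Below, $k$ is large and $\sigma^k:=\sigma(\omega^k)$.

By \eqref{r}, we have $G_i(x^k,y^k)\le r_k$, $g_j(x^k,y^k)\le r_k$, $w_j^k\ge-r_k$, and
\begin{equation}\label{imp}
\begin{array}{lcl}
G_i(x^k,y^k)<-r_k&\Longrightarrow&|u_i^k|\le r_k,\\[2pt]
g_j(x^k,y^k)<-r_k&\Longrightarrow&|w_j^k|\le r_k\ \text{ and }\ |\gamma_j^k|\le r_k,\\[2pt]
w_j^k>r_k&\Longrightarrow&|g_j(x^k,y^k)|\le r_k\ \text{ and }\ |\sigma_j^k|\le r_k.
\end{array}
\end{equation}
The three premises hold, in particular, for $i\notin I^1$, for $j\notin I^2$, and for $j\in J$, respectively. Let $\varsigma^k$ arise from $\Gamma(\chi^k)$ by replacing every entry of modulus at most $r_k$ by $0$. Then $\varsigma^k=\Gamma(\chi^k)+O(r_k)$. The $G$- and $g$-entries of $\varsigma^k$ are nonpositive, and its $\nabla_2\ell$-entries vanish. Its last entries, denoted by $\tilde w_j^k$ for $j\notin J$, are nonnegative, and they vanish for $j\notin I^2$.

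Consider the linear system
\[
\nabla_2\ell(\bar x,\bar y,w)=0,\qquad w\ge0,\qquad w_j\le\tilde w_j^k\quad(j\notin J).
\]
It is solved by $\bar w$, and $w^k$ violates it by $O(t_k)$. By Hoffman's bound, it has a solution $\hat w^k=w^k+O(t_k)$. Put $\hat\chi^k:=(\bar x,\bar y,\hat w^k)$ and $\Delta^k:=\chi^k-\hat\chi^k=O(t_k)$. Since $\Gamma$ is $C^2$,
\[
\Gamma(\chi^k+\Delta^k)=2\Gamma(\chi^k)-\Gamma(\hat\chi^k)+O(t_k^2).
\]
By (A1) and \eqref{LG}, there is therefore a point $\check\chi^k=(\check x^k,\check y^k,\check w^k)$ with
\begin{equation}\label{refl}
\check\chi^k=\chi^k+\Delta^k+O(t_k^2),\qquad\Gamma(\check\chi^k)=2\varsigma^k-\Gamma(\hat\chi^k).
\end{equation}
The $G$-, $g$-, and $\nabla_2\ell$-entries of $\Gamma(\hat\chi^k)$ are zero. Hence, $G\le0$, $g\le0$, and $\nabla_2\ell=0$ at $\check\chi^k$. For $j\notin J$, we have $\check w_j^k=2\tilde w_j^k-\hat w_j^k\ge0$, and both $\check w_j^k$ and $\hat w_j^k$ vanish on
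\[
J_k:=\{j\notin J\mid\tilde w_j^k=0\}.
\]
For $j\notin J_k$, we have $w_j^k>r_k$, so $j\in I^2$ and $g_j(\check x^k,\check y^k)=0$ by \eqref{imp} and \eqref{refl}. Also, $\check w_j^k>0$ on $J$. Altogether, $\check\chi^k\in\mathcal F$.

Now consider the function
\[
\psi_k(\chi):=\M_0(x,y,s^k,u^k,\gamma^k,w)-\sum_{j\in J_k}\sigma_j^kw_j.
\]
By \eqref{r} and \eqref{imp}, $\nabla\psi_k(\chi^k)=O(r_k)$. Whenever $G_i$ or $g_j$ is nonzero at $\hat\chi^k$ or $\check\chi^k$, its value at $\chi^k$ is below $-r_k$, so its coefficient in $\psi_k$ has modulus at most $r_k$. Consequently,
\[
\psi_k(\hat\chi^k)=F(\bar x,\bar y)+O(r_k),\qquad\psi_k(\check\chi^k)=F(\check x^k,\check y^k)+O(r_k).
\]
On the other hand, let $\mathcal H:=\nabla^2_\chi\M_0(\bar\omega)$. Taylor expansion at $\chi^k$ and \eqref{refl} show that $\psi_k(\hat\chi^k)$ and $\psi_k(\check\chi^k)$ are both of the form
\[
\psi_k(\chi^k)+\tfrac12(\Delta^k)^\top\mathcal H\Delta^k+o(t_k^2).
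\]
Thus, $F(\check x^k,\check y^k)-F(\bar x,\bar y)=o(t_k^2)$. Since $\|(\check x^k,\check y^k)-(\bar x,\bar y)\|=2t_k+O(t_k^2)$, this contradicts (A2).
\end{proof}

\section{The algorithm}\label{S:Alg}

For index sets $E\subseteq\{1,\dots,p\}$ and $B\subseteq A\subseteq\{1,\dots,q\}$, the system $\Phi^\lambda(\zeta)=0$ has the smooth piece
\[
\Phi^\lambda_{E,A,B}(\zeta):=\big(\nabla_\xi L^\lambda(\zeta),\;G_E(x,y),\;u_{E^c},\;g_A(x,y),\;v_{A^c},\;g_B(x,z),\;w_{B^c}\big)=0.
\]
To compare different values of $\lambda$, we use the invertible linear change of variables
\[
\zeta=T_\lambda\omega:=\big(x,\;y,\;y-s/\lambda,\;u,\;\gamma+\lambda w,\;w\big).
\]

\begin{alg}[Newton method with increasing penalty parameter]\label{A}\leavevmode
\begin{enumerate}
\item[\textbf{Step 0}:] Choose $\omega^0$ and set $k:=0$.
\item[\textbf{Step 1}:] If $r(\omega^k)=0$, stop. Otherwise, set $\tau_k:=r(\omega^k)^{1/3}$ and $\lambda_k:=r(\omega^k)^{-2}$.
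\item[\textbf{Step 2}:] Set $E:=\{i\mid G_i(x^k,y^k)\ge-\tau_k\}$ and $A:=\{j\mid g_j(x^k,y^k)\ge-\tau_k\}$. List $A$ by decreasing values of $w_j^k$. Let $B$ be the shortest initial segment of this list, possibly empty, such that
\[
\operatorname{dist}\big(\nabla_2f(x^k,y^k),\;\operatorname{span}\{\nabla_2g_j(x^k,y^k)\mid j\in B\}\big)\le\tau_k.
\]
If there is none, set $B:=A$.
\item[\textbf{Step 3}:] With $\zeta^k:=T_{\lambda_k}\omega^k$, solve $\big(\Phi^{\lambda_k}_{E,A,B}\big)'(\zeta^k)\,d^k=-\Phi^{\lambda_k}_{E,A,B}(\zeta^k)$.
\item[\textbf{Step 4}:] Set $\omega^{k+1}:=T_{\lambda_k}^{-1}(\zeta^k+d^k)$ and $k:=k+1$, and go to Step 1.
\end{enumerate}
\end{alg}

An iteration needs one orthogonal factorization in Step 2 and one linear system of the same size as in \cite{FZZ}. Only first and second order derivatives of the data are evaluated.

The identification of active constraints from an error bound is due to \cite{FFK}. Izmailov and Solodov \cite{IS} combine it with Newton's method for the tightened problem of an MPCC, and Step 3 will turn out to be a finite difference version of their step. The interpretation of the value function penalty as a finite difference is known from first order methods \cite{KKWN}. The rule for $B$ and Theorem \ref{T:EB} are what allow nonunique multipliers here.

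Recall that $\bar w$ is a vertex of the polyhedron $\Lambda(\bar x,\bar y)\subseteq\R^q_+$ if and only if the vectors $\nabla_2g_j(\bar x,\bar y)$, $j\in J$, are linearly independent. A vertex exists whenever $\Lambda(\bar x,\bar y)\ne\emptyset$.

\begin{thm}\label{T:Alg}
Let $\bar w$ be a vertex of $\Lambda(\bar x,\bar y)$, and let \textup{(A1)} and \textup{(A2)} hold. For every $\omega^0$ close enough to $\bar\omega$, Algorithm \ref{A} is well defined. Either it stops with $(x^k,y^k)=(\bar x,\bar y)$, or $\omega^k\to\bar\omega$ Q-superlinearly. The convergence is Q-quadratic if the second order derivatives of $F,G$ and the third order derivatives of $f,g$ are locally Lipschitz.
\end{thm}

\begin{proof}
Let $\omega^k$ be close to $\bar\omega$. If $r(\omega^k)=0$, then $(x^k,y^k)=(\bar x,\bar y)$ by Theorem \ref{T:EB}. Assume that $r(\omega^k)>0$.

We first show that Step 2 yields $(E,A,B)=(I^1,I^2,J)$. By Theorem \ref{T:EB},
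\[
t_k:=\|(x^k,y^k)-(\bar x,\bar y)\|=O(\tau_k^{3/2}),
\]
and $\tau_k$ is small. Constraints that are active at $(\bar x,\bar y)$ have values $O(t_k)$, and the others stay away from zero. Hence, $E=I^1$ and $A=I^2$. Since $w^k$ is close to $\bar w$, the set $J$ is an initial segment of the list. It passes the test because $\nabla_2\ell(x^k,y^k,\bar w)=O(t_k)$. Furthermore, $-\nabla_2f(\bar x,\bar y)$ is a combination of the independent vectors $\nabla_2g_j(\bar x,\bar y)$, $j\in J$, with positive coefficients. Its distance to the span of any proper subfamily is thus positive, and by independence this distance is continuous in $(x,y)$. So no shorter segment passes the test.

Next, we rewrite Step 3. For $\mu\in\R$, let
\[
\M_\mu(\omega):=F(x,y)+u^\top G(x,y)+\gamma^\top g(x,y)+\int_0^1s^\top\nabla_2\ell(x,y-t\mu s,w)\,dt.
\]
This function is $C^2$ in $(\mu,\omega)$ and extends the earlier definition of $\M_0$. For $\mu=1/\lambda$, the integral equals $\lambda[\ell(x,y,w)-\ell(x,y-s/\lambda,w)]$, so that $\M_\mu=L^\lambda\circ T_\lambda$. With $(E,A,B)=(I^1,I^2,J)$, define the $C^1$ mapping
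\[
R_\mu(\omega):=\big(\nabla_{(x,y,s)}\M_\mu(\omega),\;G_E(x,y),\;u_{E^c},\;g_A(x,y),\;\gamma_{A^c},\;\nabla_{w_B}\M_\mu(\omega),\;w_{B^c}\big).
\]
For $\mu=1/\lambda$ and $\zeta=T_\lambda\omega$, we have
\begin{gather*}
\nabla_x\M_\mu=\nabla_xL^\lambda,\qquad\nabla_y\M_\mu=\nabla_yL^\lambda+\nabla_zL^\lambda,\qquad\nabla_s\M_\mu=-\mu\nabla_zL^\lambda,\\
\nabla_w\M_\mu=\lambda\big(g(x,y)-g(x,z)\big),\qquad\gamma=v-\lambda w.
\end{gather*}
Since $B\subseteq A$, these identities show that
\begin{equation}\label{equiv}
R_{1/\lambda}=D_\lambda\,\Phi^\lambda_{E,A,B}\circ T_\lambda
\end{equation}
with a nonsingular matrix $D_\lambda$ that does not depend on $\omega$. Newton's method is invariant under such transformations. With $\mu_k:=1/\lambda_k$, Steps 3 and 4 therefore amount to
\begin{equation}\label{step}
R'_{\mu_k}(\omega^k)(\omega^{k+1}-\omega^k)=-R_{\mu_k}(\omega^k).
\end{equation}

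Theorem \ref{T:Stat} gives $R_0(\bar\omega)=0$. We claim that $R_0'(\bar\omega)$ is nonsingular. Let $\mathcal H:=\nabla_\chi^2\M_0(\bar\omega)$ and $d=(d^{1,2},d^w)\in\ker\Gamma'(\bar\chi)$. By \eqref{LG}, there are zeros $\chi(t)=\bar\chi+td+o(t)$ of $\Gamma$, and they lie in $\mathcal F$. At these points, $F$ agrees with
\[
\chi\mapsto\M_0(x,y,\bar s,\bar u,\bar\gamma,w)-\sum_{j\notin J}\bar\sigma_jw_j,
\]
whose gradient vanishes at $\bar\chi$. Hence, (A2) gives $d^\top\mathcal Hd\ge2\beta\|d^{1,2}\|^2$. If $d^{1,2}=0$, then $d^w_{J^c}=0$ and $\sum_{j\in J}d^w_j\nabla_2g_j(\bar x,\bar y)=0$, so $d^w=0$ because $\bar w$ is a vertex. Thus, $\mathcal H$ is positive definite on $\ker\Gamma'(\bar\chi)$.

Now take a kernel vector of $R_0'(\bar\omega)$. Its $u_{E^c}$- and $\gamma_{A^c}$-parts vanish, and its $\chi$-part $d$ satisfies
\[
\Gamma'(\bar\chi)d=0,\qquad\mathcal Hd+\Gamma'(\bar\chi)^\top\varrho=0.
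\]
Here, $\varrho$ consists of its $(u_E,\gamma_A,s)$-part, followed by entries chosen to satisfy the rows of $w_{J^c}$. Multiplication by $d$ gives $d=0$, and then $\varrho=0$ by (A1). This proves the claim.

By continuity, $R'_\mu(\omega)^{-1}$ exists and is bounded for $(\mu,\omega)$ near $(0,\bar\omega)$. Moreover, $R_\mu(\bar\omega)=O(\mu)$ and, uniformly for small $\mu$,
\[
R_\mu(\omega)-R_\mu(\bar\omega)-R'_\mu(\omega)(\omega-\bar\omega)=o(\|\omega-\bar\omega\|).
\]
It follows from \eqref{step} that
\begin{equation}\label{rate}
\|\omega^{k+1}-\bar\omega\|=o(\|\omega^k-\bar\omega\|)+O(1/\lambda_k).
\end{equation}
Under the Lipschitz assumption, $R'_\mu$ is locally Lipschitz, uniformly for small $\mu$, and the first term becomes $O(\|\omega^k-\bar\omega\|^2)$. Finally, $1/\lambda_k=r(\omega^k)^2=O(\|\omega^k-\bar\omega\|^2)$. The error is thus at least halved when $\omega^k$ is close enough to $\bar\omega$, and the assertions follow by induction.
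\end{proof}

\begin{rem}
The theorem covers the solutions of all problems in Examples \ref{E:CD} and \ref{E:Rob}. Partial calmness fails in Example \ref{E:CD}(i), strict complementarity in Example \ref{E:CD}(ii), uniqueness of the lower-level solution in Example \ref{E:Rob}(i), and uniqueness of the multiplier in Example \ref{E:Rob}(ii). The theorem concerns exact arithmetic, and very large $\lambda_k$ will cause cancellation in Step 3. Estimate \eqref{rate} holds for any large $\lambda_k$, so a cap $\lambda_k\le\lambda_{\max}$ limits the guaranteed accuracy to $O(1/\lambda_{\max})$.
\end{rem}

The same change of variables explains what the original method computes for a large fixed $\lambda$. For this, we add the strict complementarity condition
\begin{enumerate}
\item[(A3)] $\bar u_i>0$ for $i\in I^1$, and $\bar\gamma_j>0$, $\bar\sigma_j>0$ for $j\in I^2\setminus J$.
\end{enumerate}
It allows active lower-level constraints with $\bar w_j=0$.

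\begin{thm}\label{T:Path}
Let $\bar w$ be a vertex of $\Lambda(\bar x,\bar y)$, and let \textup{(A1)--(A3)} hold. For all sufficiently large $\lambda$, the mapping $\Phi^\lambda$ has a zero $\zeta(\lambda)$ at which it is CD-regular, and $\|T_\lambda^{-1}\zeta(\lambda)-\bar\omega\|=O(1/\lambda)$.
\end{thm}

\begin{proof}
By the previous proof and the implicit function theorem, $R_\mu$ has a zero $\omega(\mu)=\bar\omega+O(\mu)$ with nonsingular Jacobian for small $\mu$. For $\mu=1/\lambda$, put $\zeta(\lambda):=T_\lambda\omega(\mu)$. By \eqref{equiv}, this is a zero of $\Phi^\lambda_{I^1,I^2,J}$ with nonsingular Jacobian.

Let $\lambda$ be large. At $\zeta(\lambda)$, we have $u_i>0$ for $i\in I^1$ and $G_i(x,y)<0$ otherwise. For $j\notin I^2$, both $g_j(x,y)$ and $g_j(x,z)$ are negative. For $j\in J$, we have $w_j>0$ and $v_j=\gamma_j+\lambda w_j>0$. For $j\in I^2\setminus J$, we have $w_j=g_j(x,y)=0$, and so
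\[
v_j=\gamma_j>0,\qquad g_j(x,z)=-\mu\bar\sigma_j+o(\mu)<0.
\]
Hence, $\zeta(\lambda)$ is a zero of $\Phi^\lambda$ with $\theta=\emptyset$. By \eqref{W}, $\partial\Phi^\lambda(\zeta(\lambda))$ consists of the Jacobian of $\Phi^\lambda_{I^1,I^2,J}$, up to the order and signs of its rows.
\end{proof}

The order $1/\lambda$ is attained in Example \ref{E:CD}(i). Examples \ref{E:CD}(ii) and \ref{E:Rob}(ii) show that (A3) cannot be dropped. For large $\lambda$, the point $T_\lambda^{-1}\zeta(\lambda)$ is a starting point to which Theorem \ref{T:Alg} applies.

\section{Generic convergence}\label{S:Gen}

We finally show that the assumptions of Theorem \ref{T:Alg} hold for almost all data. For $h^F\in\R^{n+m}$, $h^G\in\R^p$, $h^f\in\R^m$, and $h^g\in\R^q$, consider problem \eqref{P} with the data
\begin{equation}\label{pert}
F(x,y)+(h^F)^\top(x,y),\qquad G(x,y)+h^G,\qquad f(x,y)+(h^f)^\top y,\qquad g(x,y)+h^g.
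\end{equation}
These perturbations preserve the convexity of the lower-level problem. The proof below adapts known techniques: Sard's theorem is used as in \cite{AS,ScSt,SR}, and Alexandrov's theorem as in \cite{DL}.

\begin{thm}\label{T:Gen}
Let the data be of class $C^{n+3}$, with a convex lower-level problem. For almost every $(h^G,h^f,h^g)$, and then for almost every $h^F$, the following holds at every local solution $(\bar x,\bar y)$ of the perturbed problem with $\Lambda(\bar x,\bar y)\neq\emptyset$.
\begin{enumerate}
\item[(a)] Conditions \textup{(A1)} and \textup{(A2)} hold for every $\bar w\in\Lambda(\bar x,\bar y)$. In particular, for every vertex $\bar w$, Algorithm \ref{A} started near $\bar\omega$ reaches $(\bar x,\bar y)$ in finitely many steps or converges to $\bar\omega$ Q-quadratically.
\item[(b)] If LLICQ holds at $(\bar x,\bar y)$, then \textup{(A3)} holds too. In particular, $\Phi^\lambda$ has a CD-regular zero whose $(x,y)$-part is within $O(1/\lambda)$ of $(\bar x,\bar y)$, for all large $\lambda$.
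\end{enumerate}
\end{thm}

\begin{proof}
For index sets $E$ and $B\subseteq A$, set $w_{B^c}=0$ and consider, with the unperturbed data,
\[
\Gamma_{E,A,B}(x,y,w_B):=\big(G_E(x,y),\;g_A(x,y),\;\nabla_2\ell(x,y,w)\big).
\]
This mapping is $C^{n+2}$, and the dimension of its domain exceeds that of its target space by at most $n$. By Sard's theorem \cite{Sard}, its critical values form a null set. Hence, for almost every $(h^G,h^f,h^g)$, the vector $-(h^G_E,h^g_A,h^f)$ is a regular value for each of the finitely many triples $(E,A,B)$. Taking $(E,A,B)=(I^1,I^2,J)$, we obtain (A1) at every point of the perturbed set $\mathcal F$. We fix such perturbations and absorb them into $G$, $f$, and $g$.

To prove (A2), write $\upsilon:=(x,y)$, and let $X$ be the feasible set of \eqref{P}, which does not depend on $h^F$. For each closed ball $D$ with rational center and radius that meets $X$, the function
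\[
\vartheta_D(h):=\sup_{\upsilon\in X\cap D}\{-h^\top\upsilon-F(\upsilon)\}
\]
is finite and convex. By Alexandrov's theorem \cite[Theorem 13.51]{RW}, it is differentiable and has a second order expansion at almost every point. Let $h=h^F$ be such a point for all these balls.

A local solution $\bar\upsilon$ minimizes $F_h(\upsilon):=F(\upsilon)+h^\top\upsilon$ over $X\cap D$ for some such ball $D$ with $\bar\upsilon$ in its interior. Then $-\bar\upsilon$ is a subgradient of $\vartheta_D$ at $h$, and hence its gradient. So there is $K>0$ with
\[
\vartheta_D(h+e)\le-F_h(\bar\upsilon)-\bar\upsilon^\top e+\tfrac K2\|e\|^2
\]
for all small $e$. For $\upsilon\in X$ near $\bar\upsilon$, the choice $e:=(\bar\upsilon-\upsilon)/K$ gives
\[
F_h(\upsilon)\ge-\vartheta_D(h+e)-e^\top\upsilon\ge F_h(\bar\upsilon)+\frac1{2K}\|\upsilon-\bar\upsilon\|^2.
\]
This is (A2), and (a) follows from Theorem \ref{T:Alg}.

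For (b), fix $(E,A,B)$, and let $\psi$ be one of the functions $u_i$ with $i\in E$, or $\gamma_j$ or $\sigma_j$ with $j\in A\setminus B$. Set $u_{E^c}$, $\gamma_{A^c}$, and $w_{B^c}$ to zero. Let $\mathcal N$ be the set of points $(x,y,w_B,s,u_E,\gamma_A)$ at which the vectors $\nabla_2g_j(x,y)$, $j\in A$, are linearly independent and
\[
\Gamma_{E,A,B}(x,y,w_B)=0,\qquad\sigma_B=0,\qquad\psi=0.
\]
The Jacobian of these equations is block triangular. The first block is onto with respect to $(x,y,w_B)$ by the first part of the proof, and the remaining equations are independent with respect to $(s,u_E,\gamma_A)$. Counting variables and equations, we see that $\mathcal N$ is empty or a $C^1$ manifold of dimension $n+m-1$. Its image under the $C^1$ mapping $-\nabla_{(x,y)}\M_0$, formed with the unperturbed $F$, is thus a null set in $\R^{n+m}$. If LLICQ holds and (A3) fails, then Theorem \ref{T:Stat} shows that $h^F$ lies in one of these finitely many null sets. Excluding them and applying Theorem \ref{T:Path} completes the proof.
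\end{proof}

The condition $\Lambda(\bar x,\bar y)\ne\emptyset$ holds, for example, if $g$ is affine in $y$ or if \eqref{LL} has a Slater point at $\bar x$. Local solutions without a lower-level multiplier are not covered by our results.

\end{document}
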